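# Wall Damping of Scarred Patterns in Pinned Surface Waves

Claude

*Autonomous unpublished manuscript*

## Abstract

Faraday waves in a brimful stadium display only a few of the linear modes of the container, and those that appear are scarred. The accepted explanation, due to Agam and Altshuler, uses a wall loss that diverges at grazing incidence. Here the wall damping is derived for the actual boundary condition, a pinned contact line, in any deep star-shaped container of bounded curvature. An explicit damping law is proved for every short-wavelength mode and every narrow-band superposition of modes, with a uniform error bound. The loss per reflection vanishes at grazing incidence, and the earlier formula is recovered only in the limit of zero surface tension. In the stadium, the law gives a sharp lower bound on the damping, which only longitudinal scars approach. It also gives the rates of periodic-orbit and whispering gallery patterns. Almost all modes share a single larger rate, with no logarithmic growth. Any pattern damped more weakly than this must be scarred, and the deficit bounds the weight of the scar from below.

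## I. Introduction

A vertically shaken fluid selects its own wave pattern, since weakly damped waves are the first to become unstable. When the container is a chaotic billiard, this selection can favor scars, the enhancements along periodic ray orbits discovered by Heller [1].

Kudrolli, Abraham and Gollub [2] surveyed the onset patterns of a brimful stadium. About 50% were longitudinal scars, 27% were bouncing ball patterns and 13% were bowties. Whispering gallery modes never appeared. Agam and Altshuler [3] accounted for this with a threshold made of bulk damping, wall damping and half a Lyapunov exponent. Their wall term diverges for grazing rays and grows logarithmically with wavenumber for ergodic states. They identified it as the reason why random and whispering gallery patterns are suppressed. Both papers model the modes by the Helmholtz equation with Dirichlet conditions.

A pinned contact line is more complicated than this, because the elevation vanishes at the rim while the potential obeys a Neumann condition on the wall [4]. Reflection from a single straight wall is classical [5,6], and damping has been calculated mode by mode in circular cylinders [7,8]. For chaotic containers, the rigorous results concern the Helmholtz equation. They show that most stadium modes are equidistributed [9] and that exceptional modes exist for almost every member of suitable families [10,11]. We know of no treatment of pinned waves in a general container that goes beyond Ref. [3].

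In this paper we first reduce the pinned problem exactly to a Helmholtz equation with a nonlocal boundary condition. We then prove a damping law that holds for all patterns and needs no assumption about the rays (Theorem 1). Finally, we apply it to the stadium, where it yields a rigorous link between weak damping and scarring (Theorems 2–4). The theory is linear, and no experiments or simulations are reported.

## II. Theoretical background

The fluid fills $\Omega\times(-\infty,0)$ and is flat at rest. The cross section $\Omega$ has area $S$, perimeter $L$ and a $C^{1,1}$ rim. We write $n$ for the outward normal, $\tau$ for arclength and the unit tangent, and $d$ for distance to the rim. We assume that $h=\mathbf x\cdot n>0$. Norms and inner products are those of $L^2(\Omega)$, or of the rim when marked $\partial$.

Let $K$ be the square root of the Neumann Laplacian on $\Omega$. A standing wave has displacement potential $\Phi=e^{zK}\varphi$ and elevation $\eta=K\varphi$. It satisfies

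$$(g-\sigma\nabla^2)\eta-\omega^2\varphi=\sigma p,\qquad \eta|_{\partial\Omega}=0. \tag{1}$$

Here $\sigma$ is the surface tension divided by the density. The term $p$ represents an applied pressure and vanishes for a normal mode. Define

$$\omega^2=gk+\sigma k^3,\qquad \beta=\frac{\sigma k^3}{\omega^2},\qquad \kappa=\frac{2\beta}{1+2\beta}.$$

Pure capillary waves have $\beta=1$. Throughout, $k$ is large, $\beta\ge\beta_0>0$, and constants depend only on $\Omega$ and $\beta_0$.

The Stokes layer on the wall damps the wave amplitude at the standard rate [7,8]

$$\gamma_w=\sqrt{\nu\omega/2}\;\Gamma,\qquad \Gamma=\frac{\mathcal D}{2\mathcal E},\qquad 
\mathcal D=\int_{\rm wall}|\nabla\Phi|^2,\qquad \mathcal E=\int_{\rm fluid}|\nabla\Phi|^2=\langle\varphi,K\varphi\rangle, \tag{2}$$

where $\nu$ is the viscosity. An isolated resonant mode becomes unstable at the acceleration $a_c\simeq4\omega(\gamma_b+\gamma_w)/k$. To leading order the bulk rate $\gamma_b$ depends only on $k$, so $\Gamma$ orders the thresholds. Our theorems concern $\Gamma$.

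For an orbit of length $l_p$ with angles of incidence $\theta_i$, Eq. (15) of Ref. [3] reads

$$\Gamma_{\rm AA}=\frac{2}{l_p}\sum_i\frac{1-\frac12\cos^2\theta_i}{\cos\theta_i}. \tag{3}$$

Several modes can be excited together, so we allow superpositions. A *pattern of detuning* $\epsilon\le1$ is a real solution $\eta\in H^2$ of Eq. (1) with $k\mathcal E=1$ and $\|p\|\le\epsilon k$.

**Lemma 1.** A normalized real superposition of modes with $|k_j-k|\le\epsilon$ has $\|p\|\le C\epsilon k$.

*Proof.* The modes are orthogonal both for $\mathcal E$ and for the potential energy $\sigma\|\nabla\eta\|^2+g\|\eta\|^2$. Any combination $\zeta$ of modes in the band with $k\mathcal E\le C$ therefore has $\|\nabla\zeta\|\le Ck$. It also has $\|\zeta\|\le C$, by Hölder's inequality

$$\|\zeta\|^3\le\mathcal E\,\|\nabla\zeta\|. \tag{4}$$

Its potential $\phi$ satisfies $\|\nabla\phi\|=\|\zeta\|$ and $\omega^2\phi=(g-\sigma\nabla^2)\zeta'$, where $\zeta'$ is another such combination. Testing against $\chi^2\phi$, with $\chi=\min(1,kd)$, gives $\|\chi\phi\|^2\le Ck^{-1}(\|\phi\|+k^{-1})$. Since $\|\phi\|\le C(\|\chi\phi\|+k^{-1}\|\nabla\phi\|)$, we obtain $\|\phi\|\le C/k$. Apply this to $\sigma p=\sum c_j(\omega_j^2-\omega^2)\varphi_j$, where $|\omega_j^2-\omega^2|\le C\sigma k^2\epsilon$. ∎

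We also use Rellich's identity. If $v\in H^2$, $(-\nabla^2+\lambda)v=p$ and $X$ is a Lipschitz vector field, then

$$\oint\big[(X\!\cdot n)(v_n^2-v_\tau^2-\lambda v^2)+2(X\!\cdot\tau)v_\tau v_n\big]
=\int\big[2\,\partial_iX_j\,\partial_iv\,\partial_jv-(\nabla\!\cdot X)(|\nabla v|^2+\lambda v^2)-2pX\!\cdot\!\nabla v\big]. \tag{5}$$

## III. The pinned boundary

We first separate the propagating wave from the near field of the rim. Let $s=\partial_n\eta$ and $\Sigma=s\,\delta_{\partial\Omega}+p$. Projecting Eq. (1) on the Neumann eigenfunctions gives $(\sigma K^3+gK-\omega^2)\varphi=\sigma\Sigma$. Put

$$Z=K/k,\qquad Q=\beta Z^2+\beta Z+1,\qquad G=\frac{(1+2\beta)(Z+1)}{2Q},$$

and define $u$ by $k\varphi=Gu$. Then $(K^2-k^2)u=\kappa\Sigma$. In other words, $u\in H^2$ and

$$-(\nabla^2+k^2)u=\kappa p,\qquad \partial_nu=\kappa s=:f.$$

The elevation is

$$\eta=ZGu=u+H(K)\Sigma,\qquad 
H=\frac{\sigma K}{\sigma K^3+gK-\omega^2}-\frac{\kappa}{K^2-k^2}=\frac{\kappa}{2k^2}\,\frac{Z+2}{(Z+1)Q}. \tag{6}$$

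The function $H$ describes the vertical structure of the near field. Consider pairs $U=(\Phi(z),\eta)$ with squared norm $(\omega^2/\sigma)\int\Phi^2dz+\eta^2$, the inner product behind the mode-coupling relations of Ref. [12]. Let $\mathcal V$ be the self-adjoint operator with quadratic form

$$\mathcal V[U]=\frac{\omega^2}{\sigma}\Big(\int\Phi_z^2\,dz-2\Phi(0)\eta\Big)+\frac g\sigma\eta^2 ,$$

and let $e=(0,1)$. Solving $(\mathcal V+K^2)U=e$ with $\Phi\propto e^{Kz}$ shows that $\langle e,(\mathcal V+K^2)^{-1}e\rangle$ is the first fraction in Eq. (6). The spectral measure of $e$ thus consists of an atom $\kappa$ at $-k^2$ and a positive measure $m$ on the values $t^2>0$:

$$H(K)=\int\frac{dm(t)}{K^2+t^2},\qquad \int dm=1-\kappa,\qquad \int\frac{dm}{t^2}=H(0)=\frac{\kappa}{k^2}. \tag{7}$$

Hence $\eta=u+\int v_t\,dm$, where the fields $v_t=(K^2+t^2)^{-1}\Sigma$ are evanescent. Pinning is exactly the nonlocal condition $u=-\int v_t\,dm$ on the rim.

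The same decomposition diagonalizes the dissipation. Let $D=-i\partial_\tau$, $q=D/k$ and $A_t=(t^2+D^2)^{1/2}$. Then

$$\frac{\omega^2}{\sigma}\mathcal D=\frac1\kappa\oint(u_\tau^2-k^2u^2)+\int\|A_tv_t\|_\partial^2\,dm. \tag{8}$$

To see this, note that $\eta=\eta_\tau=0$ and $\Phi_n=0$ at the wall, so the left side equals $\oint(\|U_\tau\|^2+\mathcal V[U])$. The spectral theorem maps $U(\mathbf x)$ isometrically to the function equal to $u(\mathbf x)/\kappa$ at $-k^2$ and to $v_t(\mathbf x)$ at $t^2$, as one checks on each Neumann component. This map commutes with horizontal traces and derivatives, which gives Eq. (8). The horizontally uniform component does not decay with depth. It is included by replacing its eigenvalue $K=0$ by $\alpha$ and letting $\alpha\to0$, which Eq. (7) permits.

For a straight wall, the pinning condition becomes $u=-k^{-1}b(q)\,\partial_nu$, with

$$b(q)=\frac k\kappa\int\frac{dm}{\sqrt{t^2+k^2q^2}}
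=\frac1\pi\int_0^\infty\frac{Z+2}{(Z+1)Q(Z)}\bigg|_{Z=\sqrt{\xi^2+q^2}}d\xi . \tag{9}$$

By Eq. (7), $b$ is positive, $C^1$ and decreasing in $|q|$, and both $b$ and $qb$ are bounded and Lipschitz. For $q=\sin\theta$, define the reflection phase $\delta$ and the loss function $w$ by

$$\tan\delta=b(\sin\theta)\cos\theta,\qquad w=\frac{\beta}{\kappa^2}\,(\cos^2\delta-\kappa). \tag{10}$$

For $|q|>1$ we set $\delta=0$.

The function $w$ increases from $w_0$ at normal incidence to $w_1=1/(2\kappa)$ at grazing incidence. The Cauchy–Schwarz inequality gives $b(0)^2<(1-\kappa)/\kappa$, so $w_0>0$. Explicitly,

$$\pi b(0)=\frac{2+\beta}{\sqrt{\beta(4-\beta)}}\arccos\frac{\sqrt\beta}{2}-\frac12\ln\beta .$$

For capillary waves, $\delta=\pi/6$ at normal incidence, $w_0=3/16$ and $w_1=3/4$.

We next show that the straight-wall condition remains accurate on a curved rim. Let $N_t$ map $s$ to the boundary values of $(K^2+t^2)^{-1}s\,\delta_{\partial\Omega}$, and let $c_t=t^{-1}+t^{-2}$. By Eq. (7), $\int c_t\,dm\le C/k$.

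**Lemma 2.** For all $t>0$, the norms of $N_t$ and $A_tN_t-1$ are at most $Cc_t$, and

$$\big|\,\|A_tN_ts\|_\partial^2-\|s\|_\partial^2\big|\le Cc_t\|s\|_\partial^2,\qquad \|A_t(K^2+t^2)^{-1}p\|_\partial^2\le Cc_t\|p\|^2 .$$

*Proof.* The trace inequality $\|v\|_\partial^2\le Cc_t(\|\nabla v\|^2+t^2\|v\|^2)$ bounds $N_t$. Equation (5), with $X=n$ on the rim, gives

$$\big|\,\|v_n\|_\partial^2-\|A_tv\|_\partial^2\big|\le C\big(\|\nabla v\|^2+t^2\|v\|^2+\|p\|\,\|\nabla v\|\big).$$

Setting $p=0$ and $v_n=0$ in turn gives the two estimates displayed in the lemma.

For the remaining bound we follow Hörmander's argument [13]. The case $p=0$ says that $\Lambda=N_t^{-1}$ obeys $-C\Lambda\le\Lambda^2-A_t^2\le C\Lambda$ as forms on $H^1(\partial\Omega)$. Thus $A_t^2\le(\Lambda+C)^2$ and $(\Lambda-C/2)^2\le(A_t+C/2)^2$. The square root is operator monotone, so $\|\Lambda-A_t\|\le C$. Finally, $A_tN_t-1=(A_t-\Lambda)N_t$. ∎

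**Lemma 3.** For any $u\in H^2$, define $f$, $p$ and $\eta=ZGu$ as above, without imposing pinning. Let $\psi=Z^{1/2}Gu$, so that $\|\psi\|^2=k\mathcal E$. Then

$$\|A_k(\eta-u-k^{-1}b(q)f)\|_\partial\le C\big(k^{-1}\|f\|_\partial+k^{-1/2}\|p\|\big), \tag{11}$$

$$\|(Z-1)u\|+\|\psi-u\|+\|\eta-u\|+k^{-1}\|\nabla(\eta-u)\|\le C\big(k^{-3/2}\|f\|_\partial+k^{-2}\|p\|\big). \tag{12}$$

*Proof.* On the rim, $\eta-u=\int N_ts\,dm+H(K)p$, while $\int A_t^{-1}s\,dm=k^{-1}bf$. Lemma 2 gives $\|D(N_t-A_t^{-1})\|\le Cc_t$. Treating $t\le1$ and $t\ge1$ separately, it also gives $\|N_t-A_t^{-1}\|\le Ct^{-2}$. Integration against $dm$ produces the first term of Eq. (11). The second term follows from Lemma 2 with $t=k$, since $(K^2+k^2)H(K)$ is bounded.

For Eq. (12), use $(Z-1)u=\kappa k^{-1}(K+k)^{-1}\Sigma$, the bound on $N_k$, and the elementary inequality $|Z^{1/2}G-1|+(1+Z)|ZG-1|\le C|Z-1|$. ∎

## IV. Damping of patterns near onset

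The damping of a pattern is determined by its slope at the rim. Define

$$F=\sec\delta(q)\,f,\qquad E=k^{-1/2}+\epsilon .$$

**Theorem 1.** If $E$ is sufficiently small, every pattern satisfies

$$\boxed{\;\Gamma=\frac{\langle F,\,w(q)F\rangle_\partial}{\oint h\,F^2\,d\tau}+O(E).\;} \tag{13}$$

In particular,

$$\frac{w_0}{\max h}-CE\le\Gamma\le\frac{w_1}{\min h}+CE. \tag{14}$$

Thus $\Gamma$ is the mean of $w$ over angles of incidence, divided by the mean of $h$ over points of impact.

*Proof.* Let $M=1+\|f\|_\partial/k$, which we will show to be bounded. Lemma 3 and the pinning condition give $\|u\|=1+O(Mk^{-1/2})$, $\|\nabla u\|\le CkM$ and

$$\|A_k(u+k^{-1}bf)\|_\partial\le CMk^{1/2}. \tag{15}$$

*Step 1: little of $f$ lies beyond grazing.* For $0<\rho\le1$, let $f_\rho$ be the part of $f$ with $q^2\ge1+\rho^2$. On this range, $P=(D^2-k^2)^{1/2}\ge\rho|D|/\sqrt2$ and $P\ge k\rho$.

In the coordinates $(\tau,d)$, take $v=\chi(d)e^{-dP}f_\rho$, where $\chi$ is a fixed cutoff equal to one near $d=0$. Integration in $d$ gives

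$$\|v\|\le C(k\rho)^{-1/2}\|f_\rho\|_\partial,\qquad \|d\,\nabla v\|+k\|d\,v\|\le Ck^{-1/2}\rho^{-3/2}\|f_\rho\|_\partial .$$

By Green's formula,

$$\int(\nabla u\cdot\nabla v-k^2uv)=\|f_\rho\|_\partial^2+\kappa\int pv .$$

The metric differs from the flat one by $O(d)$. With the flat metric, the left side integrates by parts to $\langle u,Pf_\rho\rangle_\partial+O(M\|f_\rho\|_\partial)$. Therefore

$$\|f_\rho\|_\partial^2\le\langle u,Pf_\rho\rangle_\partial+CMk^{1/2}\rho^{-3/2}\|f_\rho\|_\partial .$$

Since $bP\ge0$, Eq. (15) bounds the first term above by $CMk^{1/2}\|f_\rho\|_\partial$. Hence $\|f_\rho\|_\partial^2\le CM^2k\rho^{-3}$. For the multiplier $Y=(q^2-1)_+\,b^2$, it follows that

$$\|Yf\|_\partial^2\le C\int_0^1\rho^3\|f_\rho\|_\partial^2\,d\rho\le CM^2k. \tag{16}$$

*Step 2: boundary integrals.* Let $\chi$ be Lipschitz on the rim, and let $a(q)$ be bounded and Lipschitz. Expanding $\chi$ in a Fourier series and using the Cauchy–Schwarz inequality gives

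$$\|[\chi,a(q)]\|\le C\sum_j|\hat\chi_j|\min(1,|j|/k)\le Ck^{-1/2}.$$

By Eq. (15), $ku=-bf$ and $u_\tau=-iqb\,f$, with errors of norm $O(Mk^{1/2})$. Also $\sec^2\delta=1+(1-q^2)b^2+Y$. Commuting the multipliers through $\chi$ and using Eq. (16), we find

$$\oint\chi\,(f^2+k^2u^2-u_\tau^2)=\oint\chi F^2+O(M^2k^{3/2}). \tag{17}$$

The operator $iqb$ is real and antisymmetric, so $\oint\chi\,u_\tau f$ reduces to a commutator. It too is $O(M^2k^{3/2})$.

*Step 3: a sum rule.* For $\chi\in C^1(\overline\Omega)$, integration by parts gives

$$\int\chi\,(|\nabla u|^2-k^2u^2)=O(M^2k). \tag{18}$$

Inserting these estimates in Eq. (5), we obtain, for each fixed $C^2$ field $X$,

$$\oint(X\!\cdot n)F^2=2\int\partial_iX_j\,\partial_iu\,\partial_ju+O(M^2k^2E). \tag{19}$$

The choice $X=\mathbf x$ gives $\oint hF^2=2k^2+O(M^2k^2E)$. Since $h>0$ and $\|F\|_\partial\ge\|f\|_\partial$, this forces $M\le C$ for small $E$. Hence

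$$\oint hF^2=2k^2\,[1+O(E)]. \tag{20}$$

*Step 4: the dissipation.* By Lemma 2, the last term of Eq. (8) equals $(1-\kappa)\|s\|_\partial^2+O(k^{3/2})$. Equation (17) with $\chi=1$ then gives

$$\frac{\omega^2}{\sigma}\mathcal D=\kappa^{-2}\big(\|f\|_\partial^2-\kappa\|F\|_\partial^2\big)+O(k^{3/2}).$$

Now use $f=\cos\delta\,F$, $\mathcal E=1/k$ and Eq. (20) to obtain Eq. (13). ∎

Both ends of the window (14) are approached by exact modes of a disc of radius $r$. For $u=J_j(k|\mathbf x|)\cos j\vartheta$ at fixed $\beta$, pinning reads $J_j(kr)+B_j(k)J_j'(kr)=0$, with $B_j$ positive and continuous. This equation has a root between any two consecutive positive zeros of $J_j$. Every limit $j/kr\to\sin\theta$ therefore occurs, and $\Gamma\to w(\theta)/r$. For capillary waves, the whispering gallery modes of a disc have just four times the wall damping of the axisymmetric modes.

## V. Scarred patterns in the stadium

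Let the stadium have semicircles of radius $r$ and straight edges of length $l$, parallel to the $x$ axis. Put $R=r+l/2$. On the rim, $h=r+\frac l2|n_x|$ and $y=rn_y$. The lower bound in Eq. (14) is $\Gamma_{\rm long}=w_0/R$.

**Theorem 2.** Let $\Theta=k^{-2}\|\partial_y\eta\|^2$. Every pattern with small $E$ satisfies

$$\Gamma\ge\Gamma_{\rm long}\Big(1+\frac{l}{4r}\Theta\Big)-CE,\qquad \int y^2\eta^2\le C(\Theta+E).$$

A pattern whose damping approaches $\Gamma_{\rm long}$ therefore concentrates on the long axis, with its wavevector along that axis.

*Proof.* By Eq. (12), we may interchange $\eta$ and $u$. Equation (19) with $X=(0,y)$ gives $r\oint n_y^2F^2=2k^2[\Theta+O(E)]$. Since $R\ge h+\frac l4n_y^2$,

$$R\|F\|_\partial^2\ge2k^2\Big[1+\frac{l\,\Theta}{4r}-CE\Big].$$

The first claim now follows from Eq. (13) and $w\ge w_0$.

Next take $X=(xy^2,0)$, for which $|X\cdot n|\le Rr^2n_y^2$. Equation (19) gives

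$$\|yu_x\|^2\le2R\,\|yu_x\|\,\|u_y\|+Ck^2(\Theta+E).$$

Hence $\|y\nabla u\|^2\le Ck^2(\Theta+E)$, and Eq. (18) with $\chi=y^2$ completes the proof. ∎

To treat other orbits, consider sequences of patterns with $k\to\infty$, $\epsilon\to0$ and $\beta$ convergent. Along a subsequence, the phase-space (Husimi) distribution of $\eta$ converges to a probability measure $\mu$. That of $F/k$ converges to a measure $\mu_\partial$ in $(\tau,q)$, supported in $|q|\le1$ by Step 1. Equations (13) and (20) become

$$\lim\Gamma=\frac12\int w\,d\mu_\partial,\qquad \int h\,d\mu_\partial=2. \tag{21}$$

We use the following standard propagation result (Ref. [14], Proposition 1.10; see also Ref. [15], Sec. 3). Suppose that $u$ and $k^{-1}\nabla u$ are bounded in $L^2$, that $u$ and $k^{-1}u_n$ are bounded in $L^2$ of the rim, and that $\|(\nabla^2+k^2)u\|=o(k)$. Then $\mu$ is transported along straight rays in the interior. On a smooth part of the wall and for $|q|<1$, its arriving and departing fluxes are the limit measures of $k^{-1}u_n\pm i\cos\theta\,u$, divided by $4\cos\theta$.

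By Eq. (15), both of these combinations have the limit measure $\mu_\partial$. Hence $\mu$ is invariant under such reflections, and

$$d\mu_\partial=4\cos\theta\times(\text{flux of }\mu)\qquad\text{for }|q|<1\text{, away from the four junctions.} \tag{22}$$

**Theorem 3.** (a) Suppose that $\mu$ is carried by a periodic orbit and its time reverse, and that the orbit avoids the junctions. Then

$$\Gamma\to\Gamma_p=\frac{2}{l_p}\sum_iw(\theta_i)\cos\theta_i . \tag{23}$$

Such sequences of patterns exist for every such orbit and every $\beta$. In particular, the bound $\Gamma_{\rm long}$ is sharp, and bouncing ball scars have $\Gamma\to w_0/r$.

(b) If $\mu$ is carried by the rim, as for a whispering gallery sequence, then $\Gamma\to2\pi w_1/L$.

*Proof of Eq. (23).* Each reflection carries flux $1/l_p$, so by Eq. (22) it contributes mass $4\cos\theta_i/l_p$ to $\mu_\partial$. Summing $\mathbf x\cdot(\text{change of direction})$ around the orbit gives $2\sum h_i\cos\theta_i=l_p$. These masses therefore exhaust the sum rule in Eq. (21). Nothing remains for grazing angles or junctions, and Eq. (23) follows.

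*Proof of existence.* Almost every trajectory segment of length $T$ avoids the junctions and traverses no chord twice. Choose one that follows the periodic orbit closely. Along its chords, place Gaussian beams $k^{1/4}a_je^{ikS_j}$ [16]. Their eikonal and transport equations hold to high order, and successive phases agree to high order along the wall.

At each reflection, let $\tilde b$ be the tangent line to $b$ at the incident value of $q$. Choose the reflected amplitude so that the sum of $[1+i\tilde b(\partial_\tau S_j)\,\partial_nS_j]\,a_j$ over the two beams vanishes to high order. This is possible and conserves flux, because $1\pm i\tan\delta$ have the same nonzero modulus.

Multiply the beams by an envelope of slope $O(1/T)$ that vanishes at both ends, equals one on the middle half, and is constant near each reflection. Let $u$ be the normalized real part of their sum. Distinct beams are asymptotically orthogonal, so $\|p\|\le Ck/T+o(k)$.

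The boundary data of each beam have width $O(k^{-1/2})$ in $q$, and $b$ is $C^1$. Hence $\|A_k(u+k^{-1}bf)\|_\partial=o(k^{1/2})$. By Eq. (11), the elevation $\eta=ZGu$ has

$$\|A_k\eta\|_\partial\le Ck^{1/2}/T+o(k^{1/2}).$$

We remove this remaining edge displacement by adding

$$\eta'=\big[4(K^2+4k^2)^{-1}-(K^2+k^2)^{-1}\big]s'\delta_{\partial\Omega}.$$

By Lemma 2, $A_k(4N_{2k}-N_k)$ is within $O(1/k)$ of the multiplier $4A_k/A_{2k}-1\ge1$. We can therefore choose $s'$ so that $\eta+\eta'$ is pinned, with $\|s'\|_\partial\le C\|A_k\eta\|_\partial$. The bracket vanishes to second order at $K=0$. Thus $\eta'$ has zero mean, and

$$\|\eta'\|+k\|K^{-1}\eta'\|+k^{-2}\|\nabla^2\eta'\|\le Ck^{-3/2}\|s'\|_\partial .$$

The corrected pattern has detuning at most $C/T+o(1)$, and by Eq. (12) it has the same limit measure as $u$. Letting $T\to\infty$ sufficiently slowly, with ever closer trajectories, gives the required sequence.

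*Proof of (b).* Let $\Pi$ be the limit of the tensor measures $2k^{-2}\nabla u\otimes\nabla u$. By Eq. (18), it is carried by the rim and its trace has total mass 2. Equation (19) gives

$$\int X\!\cdot n\,d\mu_\partial=\int\partial_iX_j\,d\Pi_{ij},$$

which extends by approximation to all $C^1$ fields $X$. Fields that equal $d$ times a smooth field near the rim show that $\Pi n=0$. Thus $\Pi=\lambda\,\tau\otimes\tau$ for a measure $\lambda$ on the rim.

The identity now says that $-\partial_\tau(\lambda\tau)$ equals $n$ times the spatial marginal of $\mu_\partial$. Its tangential component makes $\lambda$ uniform, with density $2/L$. Its normal component makes the marginal $2/L$ times the curvature. So $\mu_\partial$ has total mass $4\pi/L$, with none at the junctions. By Eq. (22), all of this mass lies at $|q|=1$, and Eq. (21) gives the result. ∎

Equation (23) replaces Eq. (3). As $\beta\to0$ at fixed $\theta$, we have $b\sim1/(2\sqrt\beta)$, and so

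$$w\cos\theta\to\frac{1-\frac12\cos^2\theta}{\cos\theta}.$$

Equation (3) is therefore the limit of zero surface tension, in which pinning has no effect. For every $\beta>0$, the loss $w\cos\theta$ instead tends to zero at grazing incidence.

## VI. Role of ergodic states in mode selection

The uniform (Liouville) measure $\mu_L$ has boundary flux $\cos\theta\,d\theta\,d\tau/2\pi S$. Through Eq. (22), it gives the rate

$$\Gamma_{\rm erg}=\frac{L}{\pi S}\int_{-\pi/2}^{\pi/2}w(\theta)\cos^2\theta\,d\theta . \tag{24}$$

This exceeds $\Gamma_{\rm long}$, because $w\ge w_0$ and $2S/L<R$.

**Theorem 4.** (a) For any sequence as in Sec. V, the part of $\mu$ that is singular with respect to $\mu_L$ has mass at least

$$\frac{\Gamma_{\rm erg}-\lim\Gamma}{\Gamma_{\rm erg}-\Gamma_{\rm long}} .$$

(b) For every $\alpha>0$, the fraction of normal modes with $k\le k_j\le2k$ and $|\Gamma_j-\Gamma_{\rm erg}(\beta_j)|>\alpha$ tends to zero as $k\to\infty$.

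*Proof.* (a) Almost every trajectory avoids the junctions, so the absolutely continuous part of $\mu$ is invariant. The stadium is ergodic [17], so this part equals $\lambda\mu_L$ for a constant $\lambda$. By Eq. (22),

$$d\mu_\partial=\lambda\,\frac{2\cos^2\theta}{\pi S}\,d\theta\,d\tau+d\mu',\qquad \mu'\ge0 .$$

Since $\oint h=2S$, the sum rule gives $\int h\,d\mu'=2(1-\lambda)$. Using $w\ge\Gamma_{\rm long}h$ in Eq. (21), we find

$$\lim\Gamma\ge\lambda\Gamma_{\rm erg}+(1-\lambda)\Gamma_{\rm long}.$$

This is the stated bound on $1-\lambda$. If $\lambda=1$, then $\mu'=0$ and $\lim\Gamma=\Gamma_{\rm erg}$.

(b) We adapt the argument of Gérard and Leichtnam [9]. The $\omega_j^2$ are the min–max values of $(\sigma\|\nabla\eta\|^2+g\|\eta\|^2)/\mathcal E$ over pinned functions of zero mean. Dropping the pinning shows that $k_j$ is at least the $j$th positive Neumann wavenumber. Testing on zero-mean combinations of the first $j+1$ Dirichlet eigenfunctions, and using Eq. (4), shows that $k_j$ is at most the $(j+1)$th Dirichlet wavenumber. By Weyl's law, the band contains asymptotically $3Sk^2/4\pi$ modes.

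Suppose that the claim fails. Then, along a sequence of bands, at least $ck^2$ modes deviate by more than $\alpha$ in the same direction. After reducing $c$, we may assume that their $\beta_j$ lie in an interval on which $w$ varies by much less than $\alpha$.

Let $\mu$ and $\mu_\partial$ be limits of the distributions averaged over these modes. The relations in Sec. V are linear and hold asymptotically along every sequence of modes. They therefore hold for these averages.

The functions $\psi_j$ of Lemma 3 are orthonormal, and $\|\psi_j-\eta_j\|=O(k^{-1/2})$. Extend them by zero and project them on coherent states at the common scale $1/k$. By Bessel's inequality, their averaged Husimi density is at most $1/(4\pi^2c)$. The limit is thus absolutely continuous in position and wavevector.

The measure $\mu$ is obtained from this limit by scaling wavevectors to unit length. It is therefore absolutely continuous, with no mass on the rim. Hence $\lambda=1$ in part (a), and the mean damping of these modes tends to the ergodic value. This contradicts their choice. ∎

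## VII. Discussion

The wall damping of short pinned waves obeys the single law (13). In the stadium, it makes the link between dissipation and scarring precise. Modes damped appreciably below the ergodic rate form a vanishing fraction of the spectrum. Every sequence of such patterns puts a definite weight on a set of rays of zero volume, and the least damped patterns are longitudinal scars.

Table I evaluates the rates for the container of Ref. [2], with $r=3$ cm and $l=4.5$ cm. A typical silicone oil value $\sigma\approx20\ {\rm cm^3\,s^{-2}}$, with forcing at 60 Hz, gives $k\approx11\ {\rm cm^{-1}}$ and $\beta\approx0.7$.

The two lower bounds in the table follow from $b\le b(0)$. With $\tan\delta_0=b(0)$, the ergodic one is

$$\Gamma_{\rm erg}\ge\frac{L}{2S}\,\frac{\beta}{\kappa^2}\Big(\frac{2\cos^2\delta_0}{1+\cos\delta_0}-\kappa\Big).$$

The bowtie orbit has four reflections with $l\cos2\theta=2r\sin\theta$, and its length is 28.7 cm.

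**Table I.** Short-wavelength wall damping in units of $\Gamma_{\rm long}$.

| Pattern | $\beta=1$ | $\beta=0.7$ | Occurrence in Ref. [2] |
|---|---|---|---|
| Longitudinal | 1 | 1 | 50% |
| Bouncing ball | 1.75 | 1.75 | 27% |
| Bowtie | > 1.9 | > 2.0 | 13% |
| Ergodic (almost all modes) | > 2.1 | > 2.3 | not a listed class |
| Whispering gallery | 4.74 | 5.66 | not seen |
| Upper bound for all patterns | 7 | 8.4 | |

The three observed classes occur in the order of their damping. The mechanism proposed by Agam and Altshuler thus survives, but its angular law and its size change. For capillary waves, Eq. (3) overestimates the loss at normal incidence by a factor of $8/3$. There is no logarithm in the ergodic rate. The ratio of 15 between ergodic and longitudinal damping, quoted in Refs. [2,3], exceeds the upper bound for any pattern.

A rough estimate, which ignores detuning, suggests that the smaller differences still matter. The measured threshold corresponds to a total damping of about $4.4\ {\rm s^{-1}}$, while Eq. (23) gives $\gamma_w\approx0.047\ {\rm s^{-1}}$ for the longitudinal scar. The bouncing ball, ergodic and whispering gallery thresholds are then higher by about 0.8%, at least 1.4%, and about 5%. The survey was made 1% above onset.

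The results have several limits. We have assumed infinite depth and adopted the Stokes-layer rate (2). The constants in the error terms have not been evaluated, so Table I gives asymptotic values for an experiment with $kr\approx30$. The scars constructed in Theorem 3 have vanishing detuning, but we have not shown that individual pinned modes of the stadium realize them. The Lyapunov term of Ref. [3] and the nonlinear competition between patterns are outside this analysis, which therefore does not predict the observed percentages.
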